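# An elementary proof of the non-degeneracy theorem of de Thanhoffer de Völcsey and Van den Bergh

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thanhoffer de Völcsey and Van den Bergh proved that certain graded 3-Calabi–Yau quivers with potential have no loops or 2-cycles, and acquire none under mutation. We give an elementary proof. A loop or 2-cycle would produce a simple module with a one-dimensional space of self-extensions, whereas the hypotheses force dimension at least three. This obstruction passes through mutation by linear algebra, so no tilting theory or derived equivalence is needed. Two of the original hypotheses turn out to be unnecessary.

## 1. Introduction

Let $k$ be any field. A potential is *reduced* if all its terms have length at least 3. A quiver with potential is *non-degenerate* if neither it nor any of its iterated mutations [DWZ] has a loop or a 2-cycle.

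**Theorem A.** *Let $Q$ be a finite $\mathbb Z$-graded quiver, $W$ a reduced potential that is homogeneous of degree $r$, and $\Lambda$ the graded Jacobian algebra. Assume:*

* **(H1)** *$\dim\Lambda_n<\infty$ for all $n$, and $\Lambda_n=0$ for $n\ll0$.*
* **(H2)** *$\Lambda$ is 3-Calabi–Yau and is a finite module over its noetherian centre $Z$. It is almost Azumaya, meaning that $\Lambda_{\mathfrak p}$ is Azumaya over $Z_{\mathfrak p}$ for every prime $\mathfrak p\not\supseteq Z_{\ge1}$.*
* **(H3)** *$\Lambda/[\Lambda,\Lambda]$ vanishes in all degrees $n$ with $1\le n\le r/2$.*

*Then* (i) *$Q$ has no loops or 2-cycles, and* (ii) *$(Q,W)$ is non-degenerate.*

### Previous work

Parts (i) and (ii) are Theorem 3.1 and Corollary 3.3 of [TV], where $Q$ is also assumed to be connected and to have at least three vertices. I know of no other proof in this generality. Bridgeland and Stern [BS, Theorem 1.7] treat rolled-up helix algebras on del Pezzo surfaces by geometric means. Derksen, Weyman and Zelevinsky [DWZ, §8] prove that rigid potentials are non-degenerate.

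The proof of (i) in [TV] treats loops and 2-cycles separately and sketches the second case. It rests on the assertion, stated without proof, that $\Lambda/\Lambda e\Lambda$ is finite-dimensional for every nonzero idempotent $e\in\Lambda_0$. This needs a global connectedness argument in addition to the Azumaya condition, as $k[x]\times k[x]$ shows.

The proof of (ii) in [TV] shows that all the hypotheses survive mutation. It uses:

* the comparison of mutation with tilting in [BIRS] and [KY], whose extension to the graded setting is left to the reader;
* the tilting theory of Calabi–Yau orders [IR];
* the derived invariance of the centre and of Hochschild homology.

### What is new

We isolate a condition (E) on extensions between simple modules, and use it together with a vanishing condition (T) on traces. Both are stated in §2.

**Theorem B.** *A graded quiver with a reduced homogeneous potential satisfying* (T) *and* (E) *has no loops or 2-cycles. Its graded mutations again satisfy* (T) *and* (E).

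This simplifies both parts of Theorem A.

* In part (i), one Euler form identity excludes loops and 2-cycles together. The finiteness of $\Lambda/\Lambda e\Lambda$, connectedness and the third vertex are not needed (§3).
* In part (ii), all the machinery listed above is replaced by interchanging two linear maps (§4). We do not prove or need that the mutated algebra is a Calabi–Yau order [TV, Proposition 3.2].

Several ideas are borrowed. The degree count in §3 and the use of Lenzing's lemma [L] come from [TV]. Lemma 4 is the graded form of results in [DWZ, §6]. The functors in §4 are the usual intermediate extension functors of an idempotent, and they recover a special case of the mutation of representations in [DWZ, §10]. Everything we need about these is proved here.

Besides textbook algebra, we quote the construction of mutation and two basic consequences of the 3-Calabi–Yau property [IR, §3]. Namely, $\Lambda$ has global dimension 3, and $\operatorname{Ext}^3_\Lambda(M,M)\cong\operatorname{End}_\Lambda(M)^*\neq0$ for every finite-dimensional module $M\ne0$.

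## 2. Conventions and the two conditions

An arrow $a$ goes from $t(a)$ to $h(a)$ and has degree $|a|$. Paths compose from right to left, $e_u$ is the trivial path at $u$, and cycles have positive length. Put
$$\widehat{kQ}=\bigoplus_{n\in\mathbb Z}\ \prod_{|p|=n}kp,\qquad \Lambda=\widehat{kQ}\big/\,\overline{(\partial_aW)_a},$$
where $p$ runs over paths. Closures are taken in each degree, for the filtration by path length.

The following definitions apply to any quotient $A$ of $\widehat{kQ}$ by the closed ideal generated by homogeneous relations $\rho$ whose terms have positive length.

A *representation* of $A$ is a finite-dimensional, ungraded representation of $Q$ on which only finitely many paths of each degree act nontrivially, and on which the relations vanish. We take $\operatorname{Ext}^1$ in this category. Let $S_u$ be the one-dimensional representation at the vertex $u$ on which all arrows act as zero. A **point** is a simple representation that is not isomorphic to any $S_u$.

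Under (H1), the length filtration of each $\Lambda_n$ is separated and hence finite. So all sufficiently long paths of degree $n$ vanish in $\Lambda$. Representations are then just the finite-dimensional $\Lambda$-modules.

The *trace space* of $A$ is the graded vector space
$$T(A)=A\Big/\,\overline{\textstyle[A,A]+\sum_u ke_u}.$$
Concretely, it consists of series in cycles up to rotation, modulo the closed span of the elements $p\rho$. Here $\rho$ is a defining relation and $p$ is a path that closes it up.

The two conditions on $(Q,W)$ are as follows.

* **(T)** $T(\Lambda)_n=0$ for all $n\le\max(0,r/2)$.
* **(E)** For every point $M$ of $\Lambda$ and every vertex $u$,
$$\operatorname{Ext}^1(S_u,M)=\operatorname{Ext}^1(M,S_u)=0\qquad\text{and}\qquad\dim_k\operatorname{Ext}^1(M,M)\neq1 .$$

## 3. No loops or 2-cycles

For representations $X,Y$ of a quiver without relations, possibly with cycles, there is the standard exact sequence
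$$0\to\operatorname{Hom}(X,Y)\to\bigoplus_u\operatorname{Hom}_k(X_u,Y_u)\to\bigoplus_a\operatorname{Hom}_k(X_{t(a)},Y_{h(a)})\to\operatorname{Ext}^1(X,Y)\to0 .$$
Hence the Euler form $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y)$ depends only on the dimension vectors.

**Proposition 1.** *If $W$ is reduced and* (T) *and* (E) *hold, then $Q$ has no loops or 2-cycles.*

*Proof.* Suppose that a shortest cycle $\omega$ of $Q$ has length $\ell\le2$. Let $\Delta$ be the full subquiver on its $\ell$ vertices.

The cycles occurring in any $p\,\partial_aW$ have length at least 2, and at least 3 if $Q$ has no loops. So every cycle of length $\ell$ is nonzero in $T(\Lambda)$. By (T), its degree exceeds $\max(0,r/2)$.

Every path in $\Delta$ is a product of cycles of length $\ell$ and at most one further arrow. Thus $\Delta$ has finitely many paths of each degree. A cycle in $\Delta$ of length at least 3 is a product of at least two cycles of length $\ell$, so its degree exceeds $r$. Thus no term of $W$ lies in $\Delta$. It follows that the representations of $\Lambda$ supported on $\Delta$ are exactly the finite-dimensional representations of $\Delta$, with no relations. They are closed under extensions.

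Let $M$ have $k$ at each vertex of $\Delta$, with the arrows of $\omega$ acting as $1$ and all other arrows as $0$. Then $M$ is a point with $\operatorname{End}(M)=k$. It has the same dimension vector as $S=\bigoplus_{u\in\Delta}S_u$. We have $\operatorname{Hom}(S,M)=0$, and $\operatorname{Ext}^1(S,M)=0$ by (E). Therefore
$$1-\dim\operatorname{Ext}^1(M,M)=\langle M,M\rangle=\langle S,M\rangle=0,$$
which contradicts (E). ∎

To verify (T) we use Lenzing's lemma. We include its proof by the Hattori–Stallings trace.

**Lemma 2** [L]. *In a noetherian ring $A$ of finite global dimension, every nilpotent element $x$ lies in $[A,A]$.*

*Proof.* An endomorphism of a finitely generated projective module has a trace in $A/[A,A]$: extend it by zero to a free module and add the diagonal entries. This trace is additive and satisfies $\operatorname{tr}(fg)=\operatorname{tr}(gf)$.

Fix a finite resolution of each left ideal $Ax^j$ by finitely generated projectives, resolving $A$ by itself. Define the trace of an endomorphism of $Ax^j$ as the alternating trace of a lift. Two lifts differ by a map $dh+hd$, whose alternating trace is zero. So the trace is well defined, and $\operatorname{tr}(fg)=\operatorname{tr}(gf)$ still holds.

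Apply this to right multiplication by $x$ from $Ax^j$ to $Ax^{j+1}$, and to the inclusion in the other direction. We get $\operatorname{tr}(x|Ax^j)=\operatorname{tr}(x|Ax^{j+1})$. This common value is the class of $x$ for $j=0$, and it is zero for large $j$. ∎

**Proposition 3.** *Hypotheses* (H1)–(H3) *imply* (T) *and* (E).

*Proof.* By (H1), every cycle of degree at most $0$ is nilpotent in $\Lambda$. So Lemma 2 gives (T) in degrees at most $0$, and (H3) gives it in the remaining degrees.

Let $M$ be a point. By Schur's lemma, $\mathfrak m=\operatorname{ann}_ZM$ is a maximal ideal. The algebra $\Lambda/Z_{\ge1}\Lambda$ is finite over $Z/Z_{\ge1}Z$, so it is finite-dimensional by (H1). All long paths therefore vanish in it, and its only simple modules are the $S_u$. Hence some $z\in Z_{\ge1}$ lies outside $\mathfrak m$. This central element acts invertibly on $M$ and kills each $S_u$, so
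$$\operatorname{Ext}^1(S_u,M)=\operatorname{Ext}^1(M,S_u)=0.$$

Put $R=Z_{\mathfrak m}$, with residue field $\kappa$. Since $z\notin\mathfrak m$, the algebra $\Lambda_{\mathfrak m}$ is Azumaya. So it is free over $R$, and $\Lambda_{\mathfrak m}\otimes_R\kappa$ is a simple algebra, isomorphic as a module to $M^{\oplus d}$ for some $d\ge1$. Let $b_i$ be the ranks in a minimal free resolution of $\kappa$ over $R$. Then
$$\operatorname{Ext}^i_\Lambda(M,M)^{\oplus d}\cong\operatorname{Ext}^i_{\Lambda_{\mathfrak m}}(\Lambda_{\mathfrak m}\otimes_R\kappa,M)\cong\operatorname{Ext}^i_R(\kappa,M)\cong M^{\oplus b_i}.$$
By the Calabi–Yau property, $b_3\ne0$ and $b_4=0$. So $R$ is regular of dimension 3, by the Auslander–Buchsbaum–Serre theorem [M, Theorem 19.2]. Thus $b_0=1$ and $b_1=3$, which gives
$$\dim\operatorname{Ext}^1(M,M)=3\dim\operatorname{End}(M)\ge3. \qquad ∎$$

Propositions 1 and 3 prove Theorem A(i), the main theorem of [TV].

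## 4. Mutation

Let $Q$ have no loops or 2-cycles, let $W$ be homogeneous of degree $r$, and fix a vertex $v$. Hypotheses (H1)–(H3) are not assumed in this section. The letter $a$ runs over the arrows ending at $v$, $b$ over those starting at $v$, and $c$ over all others.

### 4.1. The definition

Let $Q^\circ$ be the quiver on the vertices other than $v$, with arrows $c$ and $[ba]\colon t(a)\to h(b)$. Rotate the terms of $W$ so that none is based at $v$, and replace each $ba$ by $[ba]$. This gives a potential $[W]$ on $Q^\circ$.

Form $Q'$ by adding to $Q^\circ$ the vertex $v$ and the reversed arrows $a^*,b^*$. Put
$$W'=[W]+\sum_{a,b}[ba]\,a^*b^*,\qquad |[ba]|=|a|+|b|,\quad|a^*|=r-|a|,\quad|b^*|=-|b|.$$
Then $W'$ is homogeneous of degree $r$. Let $\Lambda'$ be its graded Jacobian algebra.

The mutation $\mu_v(Q,W)$ is the reduced part of $(Q',W')$, and mutation is well defined on right-equivalence classes [DWZ, Theorems 4.6 and 5.2]. As in [TV], we use that reduction can be carried out homogeneously [AO, Theorem 6.6]. The value of $r$ plays no role in this. Indeed, one chooses homogeneous arrows so that the potential reads
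$$\sum_i(x_iy_i+x_if_i+g_iy_i)+(\text{terms without }x_i,y_i).$$
One then iterates the substitution $x_i\mapsto x_i-g_i$, $y_i\mapsto y_i-f_i$, which preserves degrees.

So $\mu_v(Q,W)$ has a reduced homogeneous potential of degree $r$. Its graded Jacobian algebra is isomorphic to $\Lambda'$, compatibly with degrees, vertices and length filtrations. It therefore suffices to transfer (T) and (E) from $\Lambda$ to $\Lambda'$.

### 4.2. A common corner algebra

Form the rows $\alpha=(a)$ and $\beta^*=(b^*)$, the columns $\beta=(b)$ and $\alpha^*=(a^*)$, and the matrices
$$\delta=\big([ba]\big)_{b,a},\qquad\gamma=\big(\partial_{[ba]}[W]\big)_{a,b}.$$
Since $Q$ has no 2-cycles, the entries of $\gamma$ involve only paths of positive length. Differentiating $W$ and $W'$ gives the first two rows of the following table. The third row defines an algebra $B$.

| algebra | quiver | relations (entrywise) |
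|---|---|---|
| $\Lambda$ | $Q$ | $\partial_c[W],\quad\gamma\beta,\quad\alpha\gamma$, with $\delta$ read as $\beta\alpha$ |
| $\Lambda'$ | $Q'$ | $\partial_c[W],\quad\delta\alpha^*,\quad\beta^*\delta,\quad\gamma+\alpha^*\beta^*$ |
| $B$ | $Q^\circ$ | $\partial_c[W],\quad\gamma\delta,\quad\delta\gamma$ |

Put $e=1-e_v$.

**Lemma 4.** *There are graded isomorphisms $e\Lambda e\cong B\cong e\Lambda'e$ and $T(\Lambda)\cong T(B)\cong T(\Lambda')$.*

*Proof.* Neither $Q$ nor $Q'$ has a loop at $v$. So a path with both ends different from $v$ factors uniquely into arrows avoiding $v$ and passages through $v$. These passages are the paths $ba$ in $Q$ and $a^*b^*$ in $Q'$. This gives generators for the two corner algebras. Their relations come from the table, by prolonging each relation that starts or ends at $v$ by one arrow at that end, in all possible ways.

For $\Lambda$ the prolonged relations are $\gamma\beta\alpha$ and $\beta\alpha\gamma$, so $e\Lambda e\cong B$. For $\Lambda'$ they are $\delta\alpha^*\beta^*$ and $\alpha^*\beta^*\delta$. The relation $\alpha^*\beta^*=-\gamma$ eliminates the generators $a^*b^*$ by a continuous, degree-preserving substitution, and again leaves $B$.

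Every cycle can be rotated to be based away from $v$. So each algebra has the same cycles up to rotation as its corner. No relation $\rho$ has both ends at $v$. If it has one end there, any path $p$ closing it up contains an arrow that prolongs it. So the elements $p\rho$ also agree up to rotation, and passing to the corner does not change $T$. ∎

### 4.3. Representations

For a representation $X$ of $B$, put $X_{\rm in}=\bigoplus_aX_{t(a)}$ and $X_{\rm out}=\bigoplus_bX_{h(b)}$. The relations of $B$ give a 2-periodic complex
$$\cdots\to X_{\rm in}\xrightarrow{\ \delta\ }X_{\rm out}\xrightarrow{\ \gamma\ }X_{\rm in}\to\cdots .$$
Call $X$ *acyclic* if this complex is exact.

There are two functorial ways to extend $X$ to the vertex $v$.

* $FX$ has $\operatorname{im}\delta$ at $v$, with $\alpha$ acting as $\delta$ and $\beta$ as the inclusion.
* $F'X$ has $\operatorname{im}\gamma$ at $v$, with $\beta^*$ acting as $-\gamma$ and $\alpha^*$ as the inclusion.

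By the table, these satisfy the relations of $\Lambda$ and $\Lambda'$ respectively. They also satisfy the finiteness condition of §2: after removing at most one arrow at each end, a long path acts as a homogeneous series of long paths of $Q^\circ$. Clearly $eFX=eF'X=X$, and $FS_u=S_u$ and $F'S_u=S_u$ for $u\ne v$.

**Lemma 5.** *The following statements hold for $(\Lambda,F)$, and likewise for $(\Lambda',F')$.*

1. *$F$ gives a bijection from the simple representations of $B$ to the simple representations of $\Lambda$ other than $S_v$.*
2. *$X$ is acyclic if and only if $\operatorname{Ext}^1(S_v,FX)=\operatorname{Ext}^1(FX,S_v)=0$.*
3. *If $X$ or $Y$ is acyclic, then $\operatorname{Ext}^1_\Lambda(FY,FX)\cong\operatorname{Ext}^1_B(Y,X)$.*

*Proof.* We treat $F$. For $F'$, replace $(\alpha,\beta,\delta,\gamma)$ by $(\beta^*,\alpha^*,-\gamma,\delta)$ and interchange "in" and "out". This does not affect acyclicity.

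Consider the following condition on a representation $N$ of $\Lambda$:
$$\alpha\colon N_{\rm in}\to N_v\text{ is surjective and }\beta\colon N_v\to N_{\rm out}\text{ is injective.}\tag{$*$}$$
It says that $S_v$ is neither a quotient nor a subrepresentation of $N$. It holds for every $FX$ and is preserved by extensions. When it holds, $\beta$ identifies $N_v$ with $\operatorname{im}\delta$, so $N\cong F(eN)$ naturally.

(1) A simple $N\not\cong S_v$ satisfies $(*)$, so $N\cong F(eN)$. Since $F$ preserves inclusions, $eN$ is simple. Conversely, let $X$ be simple and let $0\neq N\subseteq FX$. Injectivity of $\beta$ gives $eN\neq0$, so $eN=X$. Surjectivity of $\alpha$ then gives $N=FX$.

(2) An extension $0\to FX\to N\to S_v\to0$ is given by adding a basis vector $x$ at $v$ and choosing $\beta x\in X_{\rm out}$. The only constraint is $\gamma\beta x=0$. The extension splits exactly when $\beta x\in\operatorname{im}\delta$. So all such extensions split if and only if $\ker\gamma=\operatorname{im}\delta$.

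Dually, an extension $0\to S_v\to N\to FX\to0$ is given by adding to $\alpha$ a component $\varphi\colon X_{\rm in}\to k$ with $\varphi\gamma=0$. It splits exactly when $\varphi$ vanishes on $\ker\delta$. So all such extensions split if and only if $\ker\delta=\operatorname{im}\gamma$.

(3) The exact functor $N\mapsto eN$ induces a linear map $\operatorname{Ext}^1_\Lambda(FY,FX)\to\operatorname{Ext}^1_B(Y,X)$. It is injective, because by $(*)$ an extension is recovered by applying $F$ to its image.

For surjectivity, we show that $F$ keeps any exact sequence $0\to X\to V\to Y\to0$ exact. The only thing to check is exactness in the middle at $v$, which says
$$X_{\rm out}\cap\delta V_{\rm in}=\delta X_{\rm in}.$$
Let $w\in V_{\rm in}$ with $\delta w\in X_{\rm out}$. If $X$ is acyclic, then $\gamma\delta w=0$ gives $\delta w\in\delta X_{\rm in}$. If $Y$ is acyclic, then the image of $w$ in $Y_{\rm in}$ lies in $\ker\delta=\operatorname{im}\gamma$. So $w\in X_{\rm in}+\gamma V_{\rm out}$, and again $\delta w\in\delta X_{\rm in}$. ∎

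### 4.4. Proofs of the theorems

*Proof of Theorem B.* By Proposition 1, $Q$ has no loops or 2-cycles, so we may mutate at any vertex $v$. Lemma 4 transfers (T) to $\Lambda'$.

By Lemma 5(1), every point of $\Lambda'$ has the form $F'X$, where $FX$ is a point of $\Lambda$. By (E) and Lemma 5(2) for $F$, the representation $X$ is acyclic. By Lemma 5(2) for $F'$, the point $F'X$ has no nonsplit extension with $S_v$ in either order.

Now let $Y=X$, or $Y=S_u$ with $u\neq v$. Lemma 5(3) gives
$$\operatorname{Ext}^1_{\Lambda'}(F'Y,F'X)\cong\operatorname{Ext}^1_B(Y,X)\cong\operatorname{Ext}^1_\Lambda(FY,FX),$$
and the same with $X$ and $Y$ interchanged. So the remaining parts of (E) also pass from $\Lambda$ to $\Lambda'$. ∎

*Proof of Theorem A.* Part (i) was proved in §3. For part (ii), Proposition 3 gives (T) and (E) for $(Q,W)$. By Theorem B and induction, every iterated mutation satisfies them and has no loops or 2-cycles. ∎

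**Remark.** For the trivial grading, with $r=0$, there are no points, and (T) says that $W$ is rigid. So Theorem B also contains the result of [DWZ, §8] that rigid potentials are non-degenerate.

## References

[AO] C. Amiot and S. Oppermann, *Cluster equivalence and graded derived equivalence*, Doc. Math. 19 (2014); arXiv:1003.4916.

[BIRS] A. B. Buan, O. Iyama, I. Reiten and D. Smith, *Mutation of cluster-tilting objects and potentials*, Amer. J. Math. 133 (2011).

[BS] T. Bridgeland and D. Stern, *Helices on del Pezzo surfaces and tilting Calabi–Yau algebras*, Adv. Math. 224 (2010); arXiv:0909.1732.

[DWZ] H. Derksen, J. Weyman and A. Zelevinsky, *Quivers with potentials and their representations I: Mutations*, Selecta Math. 14 (2008); arXiv:0704.0649.

[IR] O. Iyama and I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008); arXiv:math/0605136.

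[KY] B. Keller and D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011); arXiv:0906.0761.

[L] H. Lenzing, *Nilpotente Elemente in Ringen von endlicher globaler Dimension*, Math. Z. 108 (1969).

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[TV] L. de Thanhoffer de Völcsey and M. Van den Bergh, *Some new examples of nondegenerate quiver potentials*, Int. Math. Res. Not. (2013); arXiv:1005.0808. Numbering and comments refer to the arXiv version.
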